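\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\title{Mirror theorem for quasi-smooth toric complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\D}{\Delta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\conv}{\operatorname{conv}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
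\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\begin{abstract}
Two Calabi--Yau varieties are topological mirrors if their stringy Hodge
diamonds are reflections of each other. We prove that every quasi-smooth
anticanonical hypersurface of a projective simplicial toric variety has such a
mirror. It is a minimal model of the non-degenerate hypersurface whose Newton
polytope is spanned by the ray generators of the fan. No polytope is assumed to
be reflexive, and the ambient variety need not be Gorenstein or weak Fano.
We also extend the Batyrev--Borisov duality for complete intersections to nef
partitions which are not Cartier, including those of weighted projective spaces.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{\bf Introduction}

We work over $\bC$. By a Calabi--Yau variety we mean a normal projective
variety, possibly disconnected, with canonical singularities and $K\sim0$.
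Two Calabi--Yau varieties $X$, $X^\vee$ of the same dimension are topological
mirrors if their stringy Hodge numbers \cite{Bat98} exist and satisfy
$$h^{p,q}_{\st}(X^\vee)=h^{\dim X-p,q}_{\st}(X).$$

Batyrev \cite{Bat94} constructed Calabi--Yau minimal models of non-degenerate
hypersurfaces with reflexive Newton polytopes in order to obtain such pairs.
Ishii \cite{Ishii} proved the minimal model theorem for arbitrary Newton
polytopes. Her theorem yields Calabi--Yau varieties for many non-reflexive
polytopes \cite{Bat17}, and one wants to know which of them have mirrors.

For reflexive polytopes, and for complete intersections given by nef partitions
into Cartier divisors, the duality is the theorem of Batyrev and Borisov
\cite{BB}. For Berglund--H\"ubsch--Krawitz pairs it is due to Chiodo and Ruan
\cite{CR}; see also Borisov \cite{Bor}, who proposed a common framework for the
two constructions. Dualities of non-reflexive polytopes were introduced by
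Mavlyutov (see \cite{Bat17}) and by Artebani, Comparin and Guilbot \cite{ACG16},
who recently extended theirs to complete intersections \cite{ACG26}.
Batyrev \cite{Bat17} showed that Mavlyutov's pairs need not be mirrors, and
proved the equality of Euler numbers up to sign under an additional condition.
For quasi-smooth hypersurfaces of weighted projective spaces the duality was
proved by Batyrev and Schaller \cite{BS} for Euler numbers and by Batyrev
\cite{Bat20} for Hodge numbers. Harder and Lee \cite{HL} proved a general
duality for convex pairs of toric Landau--Ginzburg orbifolds. It concerns
irregular Hodge numbers, and becomes a statement about stringy Hodge numbers
when the varieties on both sides are known to be quasi-smooth.

In this paper we prove the duality for every quasi-smooth anticanonical
hypersurface of every projective simplicial toric variety. We also prove it for
quasi-smooth complete intersections given by partitions into nef Weil divisors
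with the interior point property (Theorem \ref{main}). The mirror is given by
the equations of Givental and Hori--Vafa and is compactified by Ishii's
construction. Only non-degeneracy of its equations is assumed.
The theorem concerns Hodge numbers only. It is false without quasi-smoothness
(Example \ref{sharp}), and we do not prove a converse.

The main point is a formula for the vanishing cohomology of the intersection
complex of a toric cone, valid for functions which may be very degenerate along
the orbits (Proposition \ref{key}). It is applied once on each side of the
mirror. The resulting expression for the $E$-function has the shape found in
the reflexive case by Borisov and Mavlyutov \cite{BM}.

\section{\bf The mirror theorem for quasi-smooth complete intersections}

\begin{say}
Let $N$ be a lattice of rank $d\geq2$ and $M$ its dual. Let $V$ be the
projective toric variety of a simplicial fan $\D$ in $N_\bR$. Denote the
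primitive ray generators by $v_1,\ldots,v_r$, the invariant divisors by $D_i$,
the Cox coordinates by $x_i$, and the orbit closure of $\sigma\in\D$ by
$V(\sigma)$. Fix a partition $\{1,\ldots,r\}=I_1\sqcup\cdots\sqcup I_k$ into
non-empty sets, $k<d$, and put $L_j=\sum_{i\in I_j}D_i$.

We write $E(B)\in\bZ[u,v]$ for the Hodge--Deligne polynomial of the compactly
supported cohomology of a variety $B$. Except in the indices of Hodge numbers,
$q$ stands for $uv$.
\end{say}

\begin{defn}\label{orb}
Let $f_j\in H^0(V,\cO(L_j))$, regarded as polynomials in the $x_i$. The locus
$X=\{f_1=\cdots=f_k=0\}\subset V$ is a {\em quasi-smooth complete intersection}
if $df_1,\ldots,df_k$ are independent at every point of $\bC^r$ lying over $X$.

A {\em box point} of $\sigma\in\D$ is a point $n=\sum c_iv_i\in N$ with
$0<c_i<1$ for $v_i\in\sigma$ and $c_i=0$ otherwise. Put
$\gamma_j=\sum_{i\in I_j}c_i$ and $\age(n)=\sum_j\lfloor\gamma_j\rfloor$. Then
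$$E_{\orb}(X;u,v)=\sum_{\sigma\in\D}\ \sum_{n\text{ box point of }\sigma}
q^{\age(n)}E(X\cap V(\sigma))$$
is the $E$-polynomial of the Chen--Ruan cohomology of the orbifold $X$. If every
component of $X$ meets the torus, then $X$ is a Calabi--Yau variety with
Gorenstein quotient singularities and $E_{\orb}(X)=E_{\st}(X)$ \cite{Yasuda}.
\end{defn}

\begin{defn}
Put $Q_j=\conv(\{0\}\cup\{v_i\mid i\in I_j\})$. For $m\in M_\bR$ put
$$\alpha_j(m)=-\min_{w\in Q_j}\langle m,w\rangle\geq0,\qquad
\alpha(m)=\sum_j\alpha_j(m).$$
Then $\alpha(m)>0$ for $m\neq0$. The set $\cA=\{m\in M\mid\alpha(m)=1\}$
consists of the $m\neq0$ such that $\chi^m$ is a section of some $\cO(L_j)$.
The partition has the {\em interior point property} if $0$ is an interior point
of $\conv(\cA)$.
\end{defn}

\begin{lem}\label{IP}
Assume that a quasi-smooth $X$ exists. Then the interior point property holds
in each of the following cases:

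(i) $k=1$;

(ii) $V$ is a weighted projective space and no $\deg L_j$ equals a weight.
\end{lem}

\begin{proof}
In both cases $X$ is connected, hence irreducible; for (i) use $H^1(V,K_V)=0$.
Suppose that $w\in N\setminus\{0\}$ is non-negative on $\cA$. Write
$w=\sum c_iv_i$, with $c_i>0$ for the generators of a cone $\sigma\in\D$ and
$c_i=0$ otherwise. Give $x_i$ the weight $c_i$. Every monomial of $f_j$ then has
weight at least $\gamma_j=\sum_{i\in I_j}c_i$. So $f_j$ vanishes on $V(\sigma)$
for $j\in J=\{j\mid\gamma_j>0\}$.

We have $X\cap V(\sigma)\neq\emptyset$. In (i) this is clear. In (ii) each
$I_j$ has at least two elements, so $2(k-|J|)\leq\dim V(\sigma)+1$. Hence the
ample equations $f_j$ $(j\notin J)$ have a common zero on $V(\sigma)$.

At a point over $X\cap V(\sigma)$, the $df_j$ $(j\in J)$ are independent
combinations of the $dx_i$ with $v_i\in\sigma$. So there are distinct indices
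$i(j)$ among these with $\partial f_j/\partial x_{i(j)}\neq0$ at this point,
which forces $c_{i(j)}\geq\gamma_j$. Since $\sum\gamma_j=\sum c_i$, we get
$|J|=\dim\sigma$. Thus the $f_j$ $(j\in J)$ cut out $V(\sigma)$ near the point,
and $X\subset V(\sigma)$. In (i) this says that $-K_V\sim D_i$ for some $i$,
which is absurd. In (ii) some $x_i$ lies in the prime ideal $(f_1,\ldots,f_k)$,
so its weight is the degree of some $f_j$.
\end{proof}

\begin{defn}\label{nondeg}
Let $g_j\in\bC[N]$ be a Laurent polynomial with Newton polytope $Q_j$. It is a
function on $T^\vee=\operatorname{Spec}\bC[N]$. For $m\in M$, let $g_{j,m}$ be
the sum of the terms on whose exponents $m$ is minimal. The system
$(g_1,\ldots,g_k)$ is {\em non-degenerate} if, for every $m$ and every non-empty
$J\subset\{1,\ldots,k\}$, the functions $g_{j,m}$ $(j\in J)$ have independent
differentials at their common zeros in $T^\vee$. This holds for general
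coefficients \cite{Kho}.
\end{defn}

\begin{say}\label{construction}
{\bf The construction of the mirror.} Assume the interior point property.
Following \cite[\S3]{Ishii}, puff up the origin to the polytope
$$\{w\in N_\bR\mid\langle m,w\rangle\geq-\epsilon_m\text{ for all }m\in\cA\}.$$
Take $\epsilon_m$ general and close to the Euclidean length of $m$. Then the
normal fan is simplicial, with ray generators $\cA$. Let $V^\vee\supset T^\vee$
be its projective toric variety. For a non-degenerate system, let $Z_j$ be the
closure of $\{g_j=0\}$ in $V^\vee$, and put
$$X^\vee=Z_1\cap\cdots\cap Z_k.$$
\end{say}

For $k=1$ the following is contained in \cite{Ishii}, \cite{Bat17}.

\begin{prop}\label{minimal}
The variety $X^\vee$ is the closure of $\{g_1=\cdots=g_k=0\}\subset T^\vee$.
It is normal, has terminal singularities, and $K_{X^\vee}\sim0$. Moreover
$$E_{\st}(X^\vee;u,v)=\sum_{m\in M}q^{-\alpha(m)}E(Z(m)),$$
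where $Z(m)=\{g_{1,m}=\cdots=g_{k,m}=0\}\subset T^\vee$.
\end{prop}

\begin{proof}
Take a toric resolution $\rho:\tilde V\to V^\vee$ on whose cones all $\alpha_j$
are linear. By non-degeneracy, the proper transforms $\tilde Z_j$ are smooth,
and together with the invariant divisors $D_m$ they have simple normal
crossings. The invariant volume form of $T^\vee$ divided by $g_1\cdots g_k$
has divisor $\sum(\alpha(m)-1)D_m-\sum\tilde Z_j$. Hence
$K_{V^\vee}+\sum Z_j\sim0$ and
$$K_{\tilde V}+\sum\tilde Z_j=\rho^*\Big(K_{V^\vee}+\sum Z_j\Big)+R,
\qquad R=\sum(\alpha(m)-1)D_m.$$
Here $R$ is effective. As $V^\vee$ is $\bQ$-factorial, the support of $R$ is
the whole exceptional locus. So $(V^\vee,\sum Z_j)$ is dlt and all its log
canonical centres meet $T^\vee$.

By \cite[4.16--4.20]{Kollar}, the components of $X^\vee$ are disjoint normal log
canonical centres and the different on $X^\vee$ is effective. Put
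$\tilde Z=\bigcap\tilde Z_j$. By the formula above the different equals
$-\rho_*(R|_{\tilde Z})$, so it is zero. Therefore $K_{X^\vee}\sim0$, and the
resolution $\tilde Z\to X^\vee$ has discrepancy divisor $R|_{\tilde Z}$, whose
support contains every exceptional divisor.

By definition,
$$E_{\st}(X^\vee)=\sum_\sigma E(\tilde Z\cap\operatorname{orb}\sigma)
\prod_{m\text{ generator of }\sigma}\frac{q-1}{q^{\alpha(m)}-1},$$
where $\sigma$ runs over the fan of $\tilde V$. Expand in powers of $q^{-1}$,
and use
$Z(m)\simeq(\tilde Z\cap\operatorname{orb}\sigma)\times(\bC^*)^{\dim\sigma}$
for $m$ in the relative interior of $\sigma$.
\end{proof}

\begin{thm}\label{main}
Let $X\subset V$ be a quasi-smooth complete intersection of the classes
$L_1,\ldots,L_k$. Assume one of the following:

(i) $k=1$;

(ii) every $L_j$ is nef and the partition has the interior point property.

\noindent Then for every non-degenerate system $(g_1,\ldots,g_k)$,
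$$E_{\orb}(X;u,v)=(-v)^{d-k}E_{\st}(X^\vee;u,v^{-1}).$$
In particular $E_{\st}(X^\vee)$ is a polynomial, and
$h^{p,q}_{\st}(X^\vee)=h^{d-k-p,q}_{\orb}(X)\geq0$ for all $p,q$.
\end{thm}

The proof is given in Section 3.

\begin{cor}\label{weighted}
Let $X$ be a quasi-smooth complete intersection of positive dimension and of
degrees $d_1,\ldots,d_k$ in a well-formed weighted projective space
$\bP(w_1,\ldots,w_r)$, with no $d_j$ equal to a weight. Assume that
$d_j=\sum_{i\in I_j}w_i$ for a partition of $\{1,\ldots,r\}$. Then for general
$c$ the variety
$$\Big\{y\in(\bC^*)^r\ \Big|\ \prod_iy_i^{w_i}=c,\quad
1+\sum_{i\in I_j}y_i=0\ \ (j=1,\ldots,k)\Big\}$$
has a minimal model which is a topological mirror of $X$.
\end{cor}

\begin{proof}
The $L_j$ are ample, and \ref{IP} applies. As in the last line of its proof,
$X$ is contained in no coordinate hyperplane, so $E_{\orb}(X)=E_{\st}(X)$.
\end{proof}

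\begin{cor}
Let $P\subset M_\bR$ and $Q\subset N_\bR$ be lattice polytopes containing $0$ in
their interiors, with $\langle P,Q\rangle\geq-1$. Assume that
$Q=\conv(v_1,\ldots,v_r)$ for some $V$ as above on which a general Laurent
polynomial with Newton polytope $P$ defines a quasi-smooth anticanonical
divisor. Then the minimal models of general hypersurfaces with Newton
polytopes $P$ and $Q$ are topological mirrors.
\end{cor}

\begin{proof}
Birational Calabi--Yau varieties have the same stringy $E$-function. Apply
\ref{main}(i).
\end{proof}

Thus the dual pairs of Mavlyutov and of \cite{ACG16} are mirror pairs as soon as
one member is quasi-smooth.

\section{\bf Cones and vanishing cycles}

\begin{say}
A {\em graded cone} is a strongly convex rational cone $G$ in the real span of a
lattice $\Lambda$, together with an integral linear function $\deg$ which is
positive on $G\setminus\{0\}$. Put $U_G=\operatorname{Spec}\bC[G\cap\Lambda]$.
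The grading gives a $\bC^*$-action which contracts $U_G$ to its vertex $o$.
A face $F\leq G$ corresponds to a torus orbit $O_F$ of dimension $\dim F$, with
closure $U_F$. Write $F^\circ$ for the relative interior, and define the
rational function
\begin{equation}\label{a}
a_G(t)=(1-t)^{\dim G}\sum_{m\in G\cap\Lambda}t^{\deg m}
=(t-1)^{\dim G}\sum_{m\in G^\circ\cap\Lambda}t^{-\deg m}.
\end{equation}
The second equality is Stanley's reciprocity theorem.
\end{say}

\begin{say}\label{stalk}
We use mixed Hodge modules \cite{S88}, \cite{S90}. For a complex $\cK$ on $B$,
let $E(B,\cK)$ be the Hodge--Deligne polynomial of $H_c^*(B,\cK)$. The
intersection complex $\IC_B$ is normalized to be $\bQ$ on the smooth locus, and
$\IC_G$ means $\IC_{U_G}$.

By \cite{DL}, \cite{Fie}, the cohomology sheaves of $\IC_G$ are constant along
$O_F$. They vanish in odd degree, and in degree $2j$ they have the form
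$\bQ(-j)^{b_j}$. The polynomial $p_{F,G}(t)=\sum b_jt^j$ is the $g$-polynomial
of the poset opposite to the interval $[F,G]$.
\end{say}

\begin{defn}
For a graded cone $G$, put
$$s_G(t)=\sum_{F\leq G}(-1)^{\dim G-\dim F}p_{F,G}(t)\,a_F(t).$$
If $G$ is generated in degree one, this is the local $h^*$-polynomial of
\cite{Stanley}, denoted by $\tilde S$ in \cite{BM}. In general it is only a
rational function.
\end{defn}

\begin{lem}\label{inversion}
Let $C$ and $C^\vee$ be dual graded cones, and let $F\mapsto F^*$ be the duality
of their faces. Then for every face $F$ of either cone,
$$a_F=\sum_{H\leq F}s_H\,p_{F^*,H^*}.$$
\end{lem}

\begin{proof}
By \cite[Corollary 8.3]{Stanley}, applied to the Eulerian poset $[F',F]$,
$$\sum_{F'\leq H\leq F}(-1)^{\dim H-\dim F'}p_{F',H}\,p_{F^*,H^*}=0
\qquad(F'<F).$$
Substitute the definition of $s_H$.
\end{proof}

\begin{defn}
For a function $f$ on a variety $B$, put $B^c=f^{-1}(c)$ and
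$$\Phi_f(B,\cK)=E(B^0,\cK)-E(B^1,\cK),\qquad\Phi_f(B)=\Phi_f(B,\bQ).$$
This is additive in $B$. In particular \ref{stalk} gives
\begin{equation}\label{orbits}
\Phi_f(U_G,\IC_G)=\sum_{F\leq G}p_{F,G}(q)\,\Phi_f(O_F).
\end{equation}
We normalize the vanishing cycles by the triangle
$\varphi_f\cK\to\cK|_{B^0}\to\psi_f\cK$. Then $\varphi_f$ preserves perverse
sheaves and commutes with proper direct images.
\end{defn}

\begin{lem}\label{conic}
Let $f$ be homogeneous of degree one on $U_G$. Let $B$ be an irreducible
$\bC^*$-variety with a proper equivariant morphism $\pi:B\to U_G$. Then
$H^*(B^0,\psi_f\IC_B)\simeq H^*(B^1,\IC_B)$ as mixed Hodge structures, the
monodromy acts trivially on this space, and
$$\Phi_f(B,\IC_B)=E(B^0,\varphi_f\IC_B).$$
\end{lem}

\begin{proof}
Put $\cK=\pi_*\IC_B$. The complex $\psi_f\cK$ is constant along the orbits of
$\bR_{>0}\subset\bC^*$, so its global cohomology is its stalk at $o$. This is
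the cohomology of $\cK$ on the Milnor fibre at $o$. The action expands the Milnor
fibre to the intersection of $U_G^1$ with an arbitrarily large weighted ball.
Hence the base change morphism $\psi_t(f_*\cK)\to f_*\psi_f\cK$ is an
isomorphism, where $t$ is the coordinate on $\bC$. The complex $f_*\cK$ is
constant over $\bC^*$, because $B\setminus B^0\simeq B^1\times\bC^*$. This
proves the first two assertions.

Both $\psi_f\IC_B$ and $\IC_B|_{B^1}$ are self-dual, up to the same shift and
Tate twist. So their cohomologies with compact support are isomorphic as well.
The last assertion now follows from the triangle.
\end{proof}

The next proposition extends Steenbrink's formula for quasi-homogeneous
isolated singularities \cite{Ste}. For cones generated in degree one and
non-degenerate $f$, it goes back to \cite{DL}, \cite{BB}, \cite{BM}.

\begin{prop}\label{key}
Let $G$ be a graded cone of dimension $e$, and let $f$ be homogeneous of degree
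one on $U_G$. Assume that $\varphi_f\IC_G$ is supported at $o$. Then $s_G$ is a
polynomial with non-negative coefficients, and
$$\Phi_f(U_G,\IC_G)=(-v)^e\,s_G(u/v).$$
\end{prop}

\begin{proof}
We may assume $e>0$. Write $\Phi(u,v)$ for the left hand side.

By perversity, $\varphi_f\IC_G$ is a single mixed Hodge structure $H$ placed in
degree $e$. The stalk $(\IC_G)_o$ has no cohomology in degree $e$, so $H$ is a
quotient of $H^{e-1}(\psi_f\IC_G)_o$. By \ref{conic} the monodromy acts trivially
on $H$. Since $\IC_G[e]$ is pure of weight $e$, the weight filtration of $H$ is
the monodromy filtration centred at $e$ \cite[\S5.1]{S88}. So $H$ is pure of
weight $e$, and
$$\Phi(u,v)=(-1)^e\sum_p h^{p,e-p}(H)\,u^pv^{e-p}.$$
It remains to prove that $\Phi(u,1)=(-1)^es_G(u)$. By the triangle and
\ref{conic},
\begin{equation}\label{difference}
\Phi(u,1)=p_{0,G}(u)-\beta(u),\qquad
\beta(u)=\sum_{i,p}(-1)^iu^p\dim\Gr_F^pH^i(U_G^1,\IC_G).
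\end{equation}
We compute $\beta$ by Griffiths' method of pole orders.

Embed $U_G$ equivariantly in an affine space $A$ with coordinates of positive
weights, the first of which is $z=f$. The weighted projective stack
$\cP=[(A\setminus0)/\bC^*]$ is smooth and proper. The divisor $D=\{z=0\}$ is
smooth, $\cO(D)=\cO(1)$, and $\cP\setminus D$ is the hyperplane $z=1$ of $A$.
Let $\iota:\cP\setminus D\to\cP$ be the inclusion. The complex $\IC_G$ descends
to a shifted pure Hodge module $\cK$ on $\cP$, and
$H^*(U_G^1,\IC_G)=H^*(\cP,\iota_*\iota^*\cK)$. Here Hodge modules on $\cP$ are
understood on orbifold charts. Taking invariants gives Hodge modules on the
projective coarse space, compatibly with the filtered de Rham complex.

For a complex $\cK'$ of mixed Hodge modules on $\cP$, put
$$\lambda(\cK')=\sum_pu^p\,[\Gr_F^p\operatorname{DR}\cK']\in K_0(\cP)[u^{\pm1}].$$
This is additive in $\cK'$, and the twist by $\bQ(-1)$ multiplies it by $u$.
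By Saito's strictness theorem,
$\beta(u)=\chi(\cP,\lambda(\iota_*\iota^*\cK))$.

Let $(\cM,F)$ be the filtered left $\mathcal D$-module of $\cK$. By assumption it
has no vanishing cycles along $D$, so its $V$-filtration is the $z$-adic one.
The compatibility of $F$ and $V$ (\cite[\S3.2]{S88}, \cite[\S2]{S90}) then says
that $z$ acts injectively on $\Gr^F\cM$, and that
$$F_l\,\cM(*D)=\sum_{i\geq0}F_{l-i}\cM\otimes\cO((i+1)D).$$
Filter this sheaf by the order of the pole. The graded pieces are $F_l\cM(D)$
and $F_{l-i}\cM((i+1)D)|_D$ for $i\geq1$. With $x=[\cO(1)]$ we obtain, as
Laurent series in $u^{-1}$,
\begin{align*}
\lambda(\iota_*\iota^*\cK)
&=\lambda(\cK)\Big(x+\sum_{i\geq1}u^{-i}(x^{i+1}-x^i)\Big)\\
&=-(1-u)\,\lambda(\cK)\sum_{j\geq1}u^{-j}x^j.
\end{align*}

For a face $F\neq0$, let $\omega_F$ be the sheaf on $\cP$ associated with the
graded canonical module $\bC[F^\circ\cap\Lambda]$. Consider the constant sheaf
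on $[O_F/\bC^*]$, extended by zero. On a toric resolution of the closure, its
graded de Rham complex consists of the logarithmic forms multiplied by the ideal
of the boundary. The logarithmic cotangent bundle is trivial, and this ideal has
derived direct image $\omega_F$. So its class $\lambda$ is
$(1-u)^{\dim F-1}[\omega_F]$. By \ref{stalk},
$$(1-u)\,\lambda(\cK)=\sum_{0\neq F\leq G}p_{F,G}(u)\,(1-u)^{\dim F}[\omega_F].$$
The local cohomology of $\bC[F^\circ\cap\Lambda]$ at the vertex is dual to
$\bC[F\cap\Lambda]$, so it lies in degrees $\leq0$. Hence for $j\geq1$,
$\chi(\omega_F(j))$ is the number of lattice points of degree $j$ in $F^\circ$.
Combining the last two displays with (\ref{a}), we get
$$\beta(u)=-\sum_{0\neq F\leq G}(-1)^{\dim F}p_{F,G}(u)\,a_F(u).$$
Now (\ref{difference}) gives $\Phi(u,1)=(-1)^es_G(u)$.
\end{proof}

\section{\bf The proof of the mirror theorem}

\begin{say}
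We use the Cayley trick, as in \cite{BB}. Put $\bar N=N\oplus\bZ^k$ and
$\bar M=M\oplus\bZ^k$. Let $e_1,\ldots,e_k$ be the basis of $\bZ^k\subset\bar N$,
and put $\bar v_i=v_i+e_j$ for $i\in I_j$. Let $C\subset\bar N_\bR$ be the cone
generated by all $\bar v_i$ and $e_j$. Its dual is
$$C^\vee=\{(m,l)\in\bar M_\bR\mid l_j\geq\alpha_j(m)\text{ for all }j\}.$$
Both are graded cones of dimension $d+k$, the degree being the sum of the last
$k$ coordinates. The cone $C$ is generated in degree one, but $C^\vee$ need not
be. We express both $E$-functions in terms of these two cones.
\end{say}

\begin{claim}\label{mirror side}
For every face $H$ of $C$, $s_H$ is a polynomial with non-negative coefficients.
Moreover
$$q^kE_{\st}(X^\vee;u,v)=\sum_{H\leq C}(-v)^{\dim H}s_H(u/v)\,s_{H^*}(uv).$$
\end{claim}

\begin{proof}
Put $y_j=\chi^{e_j}$ and $g=\sum y_jg_j$. This is a function of degree one on
$U_C$. Let $\mu=(m,l)\in C^\vee\cap\bar M$, and let $F=C\cap\mu^\perp$, so that
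$\mu\in(F^*)^\circ$. The part of $g$ supported on $F$ is
$$g_\mu=\sum_{j\in J}y_j\,g_{j,m},\qquad J=\{j\mid l_j=\alpha_j(m)\}.$$
If $F\neq0$, then $g_\mu$ has no critical point on the torus $O_C$, by
\ref{nondeg}. So $g$ is a submersion on every orbit of $U_C$ other than the
vertex. The orbits form a Whitney stratification. Hence $\varphi_g\IC_H$ is
supported at $o$ for every $H$, and \ref{key} applies to $H$. This gives the
first assertion.

We evaluate $S=\sum_{\mu\in C^\vee\cap\bar M}q^{-\deg\mu}\Phi_{g_\mu}(O_C)$ in two
ways. First fix $m$. An index $j\notin J$ contributes the factor
$(q-1)\sum_{l_j>\alpha_j(m)}q^{-l_j}=q^{-\alpha_j(m)}$, and may be regarded as
the stratum $y_j=0$. So the sum over $l$ equals
$$q^{-\alpha(m)}\,\Phi_{\sum y_jg_{j,m}}(T^\vee\times\bC^k)
=q^{k-\alpha(m)}E(Z(m)).$$
For the last equality, note that over a point outside $Z(m)$ the levels $0$ and
$1$ are both affine hyperplanes of $\bC^k$. By \ref{minimal},
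$S=q^kE_{\st}(X^\vee)$.

Next group the $\mu$ according to $F$. We have
$\Phi_{g_\mu}(O_C)=(q-1)^{\dim F^*}\Phi_g(O_F)$. By (\ref{a}), \ref{inversion}
and (\ref{orbits}),
$$S=\sum_{F\leq C}a_{F^*}(q)\,\Phi_g(O_F)
=\sum_{H\leq C}s_{H^*}(q)\,\Phi_g(U_H,\IC_H).$$
Now apply \ref{key}.
\end{proof}

\begin{say}\label{total}
We turn to $X$. Let $\Sigma_0$ be the fan consisting of the cones generated by
$\{\bar v_i\mid v_i\in\sigma\}\cup\{e_1,\ldots,e_k\}$ $(\sigma\in\D)$ and their
faces. Its toric variety $Y_0$ is, as an orbifold, the total space of
$\bigoplus\cO(-L_j)$. Let $p_1,\ldots,p_k$ be the fibre coordinates. The function
$f=\sum p_jf_j$ is the pull-back of a function of degree one on $U=U_{C^\vee}$.
Critical points will always be taken in orbifold charts. By quasi-smoothness,
the critical locus of $f$ on $Y_0$ is $X$, embedded in the zero section.

We extend $\Sigma_0$ to a simplicial fan $\Sigma$ with support $C$ and the same
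rays. In case (ii) of \ref{main} the support of $\Sigma_0$ is convex, since the
$L_j$ are nef, and we take $\Sigma=\Sigma_0$. In case (i), choose a general
function $h$ which is linear on the cones of $\D$ and strictly convex with
respect to $\D$. The heights $h(0)=0,h(v_1),\ldots,h(v_r)$ define a regular
triangulation of $Q_1$. It contains the simplex
$\conv(\{0\}\cup\{v_i\in\sigma\})$ for every $\sigma\in\D$. Let $\Sigma$ be the
fan over this triangulation. Every cone of $\Sigma$ containing $e_1$ belongs to
$\Sigma_0$, because $\Sigma_0$ covers a neighbourhood of $e_1$.

Let $Y\supset Y_0$ be the toric variety of $\Sigma$, and let $\pi:Y\to U$ be the
natural projective morphism.
\end{say}

\begin{claim}\label{critical}
The critical locus of $f$ on $Y$ is $X$.
\end{claim}

\begin{proof}
Only the case $k=1$ needs a proof. Suppose that the set $\Gamma$ of critical
points outside $Y_0$ is not empty. It is closed and $\bC^*$-invariant, so it
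meets the projective variety $\pi^{-1}(o)$. Among the fixed points of $\Gamma$,
choose $z$ at which the weight of an equivariant $\pi$-ample line bundle is
extremal, so that no non-fixed point of $\Gamma$ tends to $z$ as $t\to\infty$.
The same then holds for all critical points, since $X$ is fixed pointwise.

Let $z$ lie in the orbit of $\tau\in\Sigma\setminus\Sigma_0$. The action is
given by the one-parameter subgroup $e_1$. Since $z$ is fixed,
$$e_1=\sum_{\bar v_i\in\tau}\lambda_i\bar v_i,\qquad\text{that is,}\qquad
\sum\lambda_i=1,\quad\sum\lambda_iv_i=0.$$
Since $e_1\notin\tau$, the set $I_-=\{a\mid\lambda_a<0\}$ is not empty.

In the chart at $z$, the normal coordinate $x_i$ has weight $\lambda_i$, the
coordinates along the orbit have weight $0$, and $f$ has weight $1$. Let $W$ be
the linear subspace through $z$ with coordinates $x_a$ $(a\in I_-)$. By the
choice of $z$, the only critical point of $f$ lying on $W$ is $z$. A partial
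derivative of $f$ of non-negative weight is constant on $W$, hence zero there.
So $z$ is the only common zero on $W$ of the derivatives
$\partial f/\partial x_i$ with $\lambda_i>1$.

Let $I'\subset I_-$. At least $|I'|$ of these derivatives are non-zero on the
subspace with coordinates $x_a$ $(a\in I')$. Each of them contains a monomial in
these coordinates of weight $1-\lambda_i<0$, so
$\lambda_i+\lambda_a\geq1$ for some $a\in I'$. By Hall's marriage theorem there
are distinct indices $i(a)$ $(a\in I_-)$ with
$\lambda_{i(a)}+\lambda_a\geq1$. The remaining $\lambda_i$ are non-negative, and
the total is $1$. Hence $I_-=\{a\}$ and all remaining $\lambda_i$ vanish. Then
$\lambda_av_a+\lambda_{i(a)}v_{i(a)}=0$ with $\lambda_a<0<\lambda_{i(a)}$.
So $v_a$ and $v_{i(a)}$ span the same ray, a contradiction.
\end{proof}

\begin{say}
Define the box points of the cones of $\Sigma$ as in \ref{orb}. For a box point
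$n$ of $\tau\in\Sigma$, let $Y_n\subset Y$ be the orbit closure of $\tau$. It is
simplicial, so $\IC_{Y_n}=\bQ$. In a chart, $Y_n$ is the fixed locus of an
automorphism of finite order which preserves $f$. Hence by \ref{critical} the
critical locus of $f|_{Y_n}$ is $X\cap Y_n$. Below, $n$ runs over the box points
of all cones of $\Sigma$, including $n=0$.
\end{say}

\begin{claim}\label{sectors}
We have $q^kE_{\orb}(X)=\sum_nq^{\deg n}\,\Phi_f(Y_n)$.
\end{claim}

\begin{proof}
By \ref{conic}, $\Phi_f(Y_n)=E(X\cap Y_n,\varphi_f\bQ)$. This is zero if
$\tau\notin\Sigma_0$. The box points of $\Sigma_0$ correspond bijectively to
those of $\D$: in the notation of \ref{orb}, the box point $n'=\sum c_iv_i$ of
$\sigma$ corresponds to
$$n=\sum c_i\bar v_i+\sum_j(\lceil\gamma_j\rceil-\gamma_j)e_j.$$
Put $J=\{j\mid\gamma_j\in\bZ\}$. Then $Y_n\cap Y_0$ is the total space of
$\bigoplus_{j\in J}\cO(-L_j)$ over $V(\sigma)$, and $X\cap Y_n=X\cap V(\sigma)$.
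Along this locus the $p_j$ and $f_j$ $(j\in J)$ are normal coordinates in $Y_n$,
and $f=\sum_{j\in J}p_jf_j$. So $\varphi_f\bQ$ is the constant complex
$\bQ(-|J|)[-2|J|]$ on $X\cap V(\sigma)$. There is no sign local system, because
the fibre directions form a maximal isotropic subbundle of the normal bundle.
Finally
$$\deg n+|J|=\sum\lceil\gamma_j\rceil+|J|=\age(n')+k.\qedhere$$
\end{proof}

\begin{claim}\label{isolated}
We have
$$\sum_nq^{\deg n}\,\Phi_f(Y_n)=\sum_{H\leq C}s_H(q)\,\Phi_f(U_{H^*},\IC_{H^*}).$$
If $s_H\neq0$, then $\varphi_f\IC_{H^*}$ is supported at $o$.
\end{claim}

\begin{proof}
Let $F\leq C$. The orbits of $Y$ over $O_{F^*}$ are those of the cones
$\sigma\in\Sigma$ with $\sigma^\circ\subset F^\circ$. Such an orbit is
isomorphic to $O_{F^*}\times(\bC^*)^{\dim F-\dim\sigma}$ over $O_{F^*}$. It lies
in $Y_n$ exactly when $n$ is a box point of a face of $\sigma$. The sum of
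$t^{\deg n}$ over these $n$ is $a_\sigma(t)$, since $\sigma$ is simplicial and
generated in degree one. By (\ref{a}),
\begin{equation}\label{fibre}
\sum_{\sigma^\circ\subset F^\circ}(t-1)^{\dim F-\dim\sigma}a_\sigma(t)=a_F(t).
\end{equation}
So the left hand side of the claim is $\sum_Fa_F(q)\Phi_f(O_{F^*})$. The first
assertion follows from \ref{inversion} and (\ref{orbits}).

Put $\cK=\bigoplus_n\pi_*\bQ_{Y_n}$. Each $Y_n$ maps onto an orbit closure of $U$
by a proper toric morphism with connected fibres. By the decomposition theorem
for such morphisms \cite[Theorem 5.1]{dCMM}, the constructible complex $\cK$ is
a direct sum of shifts of the complexes $\IC_{H^*}$, with constant coefficients.
Let $b_H$ be the number of summands $\IC_{H^*}$, each counted with the sign of
its shift. Take the Euler characteristic of the stalk of $\cK$ at a point of
$O_{F^*}$. By (\ref{fibre}) at $t=1$,
$$a_F(1)=\sum_{H\leq F}b_H\,p_{F^*,H^*}(1).$$
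This system is unitriangular, so \ref{inversion} gives $b_H=s_H(1)$.

If $s_H\neq0$, then $s_H(1)>0$ by \ref{mirror side}. Hence a shift of
$\IC_{H^*}$ is a direct summand of $\cK$. But
$\varphi_f\cK=\bigoplus\pi_*\varphi_f\bQ_{Y_n}$ is supported on $\pi(X)$, which
is contained in $\{o\}$.
\end{proof}

\begin{say}
By \ref{isolated}, Proposition \ref{key} applies to every face $H^*$ which
contributes. Together with \ref{sectors} this gives
\begin{equation}\label{final}
(uv)^kE_{\orb}(X;u,v)=\sum_{H\leq C}(-v)^{\dim H^*}s_H(uv)\,s_{H^*}(u/v).
\end{equation}
In the identity of rational functions \ref{mirror side}, replace $v$ by $v^{-1}$
and multiply by $(-v)^{d+k}$. Since $\dim H+\dim H^*=d+k$, its right hand side
becomes that of (\ref{final}). Therefore
$$(uv)^kE_{\orb}(X;u,v)=(-v)^{d+k}(u/v)^kE_{\st}(X^\vee;u,v^{-1}).$$
Both $E$-functions are symmetric in $u$ and $v$, so the statement on Hodge
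numbers follows. Theorem \ref{main} is proved.
\end{say}

\section{\bf Examples}

\begin{exmp}
Let $X$ be a general complete intersection of degrees $3$ and $5$ in
$\bP(1,1,1,1,1,1,2)$. It is a quasi-smooth Calabi--Yau fourfold whose only
singularity is a terminal point of type $\frac12(1,1,1,1)$. Neither degree is
Cartier. The sum of the two Newton polytopes is not reflexive: the exponent of
the last variable is at most $3$ on it, which gives a facet at distance $2$ from
the interior point. The Lefschetz theorem, a count of parameters and the stringy
Euler number $1824$ give
$$(h^{1,1}_{\st},h^{2,1}_{\st},h^{3,1}_{\st},h^{2,2}_{\st})(X)=(1,0,295,1228).$$
By \ref{weighted}, for general $c$ the subvariety of $(\bC^*)^7$ defined by
$$y_1\cdots y_6y_7^2=c,\qquad 1+y_1+y_2+y_3=1+y_4+y_5+y_6+y_7=0$$
has a minimal model with the numbers $(295,0,1,1228)$.
\end{exmp}

\begin{exmp}
Let $X$ be a general hypersurface of bidegree $(7,2)$ in
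$\bP(1,1,1,1,1,2)\times\bP^1$. The base locus is the curve $x_1=\cdots=x_5=0$.
Along it the linear part of the equation is $x_6^3\sum_{i\leq5}x_iq_i$, where the
$q_i$ are binary quadrics without a common zero. So $X$ is quasi-smooth. Its
Newton polytope is not reflexive, and $Q_1$ is not a simplex. The only twisted
sector is the base curve, of age $2$. Hence $h^{1,1}_{\st}(X)=2$, and the
fivefold $X^\vee$ has $h^{4,1}_{\st}=2$.
\end{exmp}

\begin{exmp}\label{sharp}
The following examples of Skarke, computed in \cite{BS}, show that the interior
point property cannot replace quasi-smoothness. For $V=\bP(1,1,2,4,5)$ the
stringy Euler number of $X^\vee$ is $1032/5$. For $V=\bP(1,1,6,14,21)$ it is
$506$, while that of a general anticanonical hypersurface of $V$ is $-504$.
\end{exmp}

\end{document}
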